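\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\TC{\overline{\mathrm{TC}}}
\def\Sq{\operatorname{Sq}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Steenrod squares and biequivariant maps]{Steenrod squares, biequivariant maps, and the topological complexity of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2011 Gonz\'alez, Velasco, and Wilson bounded the topological complexity of $2$-torsion lens spaces from below, using connective K-theory to rule out certain biequivariant maps on spheres. We give a short proof of their theorem in singular cohomology. Applying the total Steenrod square to a relative Euler class reduces the problem to the $2$-divisibility of one binomial coefficient. There is no division into cases, and no nonimmersion theorem is needed.
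\end{abstract}

\maketitle
\tableofcontents

\section{Motion planning in lens spaces of even torsion}\label{results}

A motion planner for a mechanical system with configuration space $X$ assigns to each pair of points of $X$ a path joining them. Farber's topological complexity~\cite{F} counts the continuous rules needed for this task. In normalized form, $\TC(X)$ is the least $r$ such that $X\times X$ is covered by $r+1$ open sets over each of which the path can be chosen continuously. Farber, Tabachnikov, and Yuzvinsky~\cite{FTY} showed that, for a real projective space of dimension other than $1$, $3$, or $7$, this number is the Euclidean immersion dimension. Their argument goes through axial maps, whose counterpart for lens spaces was studied by Gonz\'alez~\cite{G}.

Regard $\Z_t$ as the group of $t$-th roots of unity, acting by scalars on $S^{2n+1}\subset\C^{n+1}$, and let $L^{2n+1}(t)$ be the orbit space.

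\begin{definition}
A continuous map $f\colon S^{2n+1}\times S^{2n+1}\to S^{2\ell+1}$ is $\Z_t$-biequivariant if $f(\omega u,v)=\omega f(u,v)=f(u,\omega v)$ for all $\omega\in\Z_t$. The least $\ell$ admitting such a map is denoted by $b_{n,t}$, or by $b(n,e)$ when $t=2^e$.
\end{definition}

The link with motion planning is the inequality
\begin{equation}\label{link}
\TC(L^{2n+1}(t))\geq 2\,b_{n,t}
\end{equation}
of~\cite[Lemma~3.1 and Proposition~3.2]{G}. Write $\alpha(n)$ for the sum of the binary digits of $n$. By~\cite[Proposition~2.2]{G}, $b(n,e)$ equals $2n$ for $e>\alpha(n)$, and $2n-1$ for $e=\alpha(n)$. For smaller torsion, Gonz\'alez and Z\'arate~\cite{GZ} conjectured that
$$
b(m+\alpha(m)-e,e)\geq 2m-\alpha(m)+e-1,\qquad 1\leq e\leq\alpha(m).
$$
The case $e=\alpha(m)-1$ is the main theorem of Gonz\'alez, Velasco, and Wilson, and it is the result reproved here.

\begin{theorem}[\cite{GVW}]\label{main}
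If $\alpha(m)\geq2$, then $b(m+1,\alpha(m)-1)\geq 2m-2$.
\end{theorem}

Together with~(\ref{link}), this gives:

\begin{corollary}[\cite{GVW}]\label{tc}
If $\alpha(m)\geq2$, then $\TC(L^{2m+3}(2^{\alpha(m)-1}))\geq 4m-4$.
\end{corollary}

As shown in~\cite{GVW}, this bound can exceed by any amount the one that Farber and Grant~\cite{FG} obtained from weighted cup-lengths in singular cohomology. Nevertheless, singular cohomology suffices to prove it, once the lens space is viewed as the boundary of a disc bundle over $\C P^n$.

The proof occupies Sections~\ref{euler}--\ref{proofmain}. It uses only the Mayer--Vietoris sequence, the Cartan formula, and the basic properties of Thom classes. The appendix compares it with the proofs in~\cite{GVW} and~\cite{Dku}, and credits the ideas it borrows.

\section{On the relative Euler class of a biequivariant map}\label{euler}

Fix positive integers $n$, $k$, and $t$, with $t$ even, and set
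$$
R=\Z[x,y]/(x^{n+1},y^{n+1}),\qquad w=(1+x+y)^k\in R.
$$
The ring $R$ is additively free on the monomials $x^iy^j$ with $0\leq i,j\leq n$, and $w$ is a unit because $x+y$ is nilpotent. The symbol $\equiv$ will mean equality after reduction of coefficients modulo~$2$. We deduce Theorem~\ref{main} from the following criterion, which is proved in Section~\ref{proofdiv}.

\begin{theorem}\label{div}
If there is a $\Z_t$-biequivariant map $S^{2n+1}\times S^{2n+1}\to S^{2k-1}$, then $xy(x-y)^{k+1}$ is divisible by $2t$ in $R$.
\end{theorem}

This section supplies the topological input. We recall the standard facts needed about a complex vector bundle $\xi$ over a finite complex (see~\cite[\S\S8--10 and~14]{MS}). With integral or mod~$2$ coefficients, the cohomology of the total space relative to the nonzero vectors is free, over the cohomology of the base, on the Thom class $U_\xi$. One may equally use the disc bundle relative to the sphere bundle. The image of $U_\xi$ in absolute cohomology is the Euler class of $\xi$, that is, its top Chern class. Finally,
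\begin{equation}\label{thom}
\Sq U_\xi\equiv c(\xi)\,U_\xi,
\end{equation}
where $\Sq$ is the total Steenrod square and $c(\xi)$ is the total Chern class.

Write $S=S^{2n+1}$ and $L=L^{2n+1}(t)$. Let $\lambda$ be the line bundle $(S\times\C)/S^1$ over $\C P^n$, where $S^1$ acts diagonally. The disc bundle of $\lambda^{\otimes t}$ is
$$
D=\{(u,z)\in S\times\C:|z|\leq1\}\big/\big((u,z)\sim(\omega u,\omega^tz),\ \omega\in S^1\big),
$$
and $u\mapsto[u,1]$ identifies $L$ with its boundary. Let $\lambda_1$ and $\lambda_2$ be the pullbacks of $\lambda$ under the two projections $D\times D\to\C P^n$. Since $D\simeq\C P^n$, we have
$$
H^*(D\times D;\Z)=R,\qquad x=c_1(\lambda_1),\quad y=c_1(\lambda_2).
$$
The bundles $\lambda_1^{\otimes t}$ and $\lambda_2^{\otimes t}$ have Thom classes
$$
U\in H^2(D\times D,L\times D;\Z),\qquad V\in H^2(D\times D,D\times L;\Z),
$$
and we keep these names for their restrictions to the pair $(D\times D,L\times L)$. Their images in $R$ are $tx$ and $ty$. As $t$ is even, (\ref{thom}) gives
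\begin{equation}\label{fixed}
\Sq U\equiv U,\qquad \Sq V\equiv V.
\end{equation}

\begin{lemma}\label{basis}
The classes $U$ and $V$ generate $H^{\mathrm{even}}(D\times D,L\times L;\Z)$ over $R$. Their reductions form a basis of $H^{\mathrm{even}}(D\times D,L\times L;\Z/2)$ over $R/2$.
\end{lemma}

\begin{proof}
The subcomplexes $L\times D$ and $D\times L$ meet in $L\times L$, and their union is the sphere bundle of $\lambda_1^{\otimes t}\oplus\lambda_2^{\otimes t}$ over $\C P^n\times\C P^n$. The cohomology of $D\times D$ relative to this union is $R\cdot UV$, which vanishes in odd degrees. So the relative Mayer--Vietoris sequence yields an exact sequence of $R$-modules
$$
R\cdot UV\longrightarrow R\cdot U\oplus R\cdot V\longrightarrow H^{\mathrm{even}}(D\times D,L\times L;\Z)\longrightarrow0,
$$
in which $UV\mapsto(tyU,-txV)$. The same sequence is exact for mod~$2$ coefficients, with $R/2$ in place of $R$, and then its first map is zero.
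\end{proof}

\begin{proposition}\label{AB}
If there is a $\Z_t$-biequivariant map $f\colon S\times S\to S^{2k-1}$, then there are $A,B\in R$ with
$$
(x-y)^k=t(Ax+By),\qquad \Sq A\equiv wA,\qquad \Sq B\equiv wB.
$$
\end{proposition}

\begin{proof}
Let $\xi$ be the sum of $k$ copies of $\lambda_1\otimes\overline{\lambda}_2$ over $D\times D$. Its Euler class is $(x-y)^k$, and $c(\xi)=(1+x-y)^k\equiv w$. A section of $\xi$ over $L\times L$ amounts to a map $s\colon S\times S\to\C^k$ such that
$$
s(\omega_1u,\omega_2v)=\omega_1\overline{\omega}_2\,s(u,v)\quad\text{for }\omega_1,\omega_2\in\Z_t.
$$
Thus $s(u,v)=f(u,\overline{v})$ is a nowhere zero section over $L\times L$. Extend it to a section over $D\times D$, allowing zeros, and pull back the Thom class to obtain the relative Euler class
$$
E=s^*U_\xi\in H^{2k}(D\times D,L\times L;\Z).
$$
Its image in $R$ is $(x-y)^k$, since $s$ is homotopic to the zero section, and $\Sq E\equiv wE$ by~(\ref{thom}).

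By Lemma~\ref{basis} we can write $E=AU+BV$ with $A,B\in R$. Taking images in $R$ gives $(x-y)^k=t(Ax+By)$. The Cartan formula and~(\ref{fixed}) give
$$
(\Sq A)\,U+(\Sq B)\,V\equiv\Sq E\equiv wA\,U+wB\,V,
$$
and the second assertion of Lemma~\ref{basis} lets us equate coefficients.
\end{proof}

\section{Proof of Theorem~\ref{div}}\label{proofdiv}

Take $A$ and $B$ as in Proposition~\ref{AB}. The total square on $R/2$ is the reduction of the ring endomorphism $\sigma$ of $R$ given by $\sigma(x)=x+x^2$ and $\sigma(y)=y+y^2$. Since
$$
\sigma(x-y)=(1+x+y)(x-y),
$$
$\sigma$ multiplies $(x-y)^k=t(Ax+By)$ by $w$. As $R$ is torsion-free, we may cancel $t$ \emph{before} reducing modulo~$2$. Hence
$$
w(Ax+By)\equiv\Sq(Ax+By)\equiv wA(x+x^2)+wB(y+y^2).
$$
Because $w$ is a unit, this says that
\begin{equation}\label{two}
Ax^2+By^2\equiv0.
\end{equation}
Applying $\Sq$ to~(\ref{two}) gives $wA(x^2+x^4)+wB(y^2+y^4)\equiv0$, so that also
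\begin{equation}\label{four}
Ax^4+By^4\equiv0.
\end{equation}
Now substitute~(\ref{two}) and~(\ref{four}) into the polynomial identity
\begin{equation}\label{dickson}
xy(x+y)(Ax+By)=(x^2+xy+y^2)(Ax^2+By^2)-(Ax^4+By^4).
\end{equation}
Since $x+y\equiv x-y$, we find that $xy(x-y)(Ax+By)$ lies in $2R$. Multiplying by $t$ shows that $xy(x-y)^{k+1}$ lies in $2tR$.\qed

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Put $n=m+1$, $k=2m-2$, and $t=2^{\alpha(m)-1}$. The hypothesis $\alpha(m)\geq2$ makes $t$ even and $k$ positive. Suppose that $b_{n,t}\leq 2m-3=k-1$. After an inclusion of spheres, we have a $\Z_t$-biequivariant map $S^{2n+1}\times S^{2n+1}\to S^{2k-1}$. By Theorem~\ref{div}, $2t=2^{\alpha(m)}$ divides the coefficient of the basis element $x^{m+1}y^m$ in $xy(x-y)^{2m-1}$. Up to sign, this coefficient is
$$
\binom{2m-1}{m}=\frac{(2m)!}{2\,(m!)^2}.
$$
By Legendre's formula, the exponent of $2$ in $r!$ is $r-\alpha(r)$. The exponent of $2$ in our coefficient is therefore
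$$
(2m-\alpha(m))-1-2(m-\alpha(m))=\alpha(m)-1,
$$
a contradiction.\qed

\appendix
\section{Comparison with earlier proofs}

The original proof of Theorem~\ref{main} takes place in the connective K-theory $ku$ of a product of lens spaces. With $e=\alpha(m)-1$, it requires that $2^{e-2}v_1^3$ does not annihilate the toral class in the $ku$-homology of $B(\Z_{2^e}\times\Z_{2^e})$. This is established in~\cite[Section~4]{GVW}, for more general groups, through $2$-adic estimates on the coefficients of a hypothetical relation. The class $x(x+y+v_1xy)^{2m-2}$ is then expanded into ten terms, which are reduced with the $2^e$-series according to the parity of $m$. Two cases are taken from elsewhere: $m\equiv3\pmod4$ from~\cite{G}, and $\alpha(m)=2$ from Davis's nonimmersion theorem~\cite{Dimm}. None of these steps is needed above.

Davis~\cite[Theorem~1.1]{Dku} later proved that
$$
b(m+2^{\alpha(m)-e}-1,e)\geq2m-2^{\alpha(m)-e}\quad\text{for $e\geq2$ and $e\leq\alpha(m)<2e$,}
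$$
which includes Theorem~\ref{main} for $\alpha(m)\geq3$. He works in $ku$ as well, by row reducing presentation matrices. Brown--Peterson methods give related bounds for $4$-torsion lens spaces~\cite{GZ} and, in recent work of Minowa~\cite{M}, for odd prime torsion. The present argument does not recover Davis's bounds for $\alpha(m)\geq e+2$. It bypasses the results of~\cite{GVW,Dku} on the annihilator of the toral class, and does not reprove them.

Several of our ingredients are classical. Reading divisibility conditions on binomial coefficients from a power of an Euler class goes back to Hopf~\cite{H}. Inverting one factor, so as to work with $x-y$, is a device used in~\cite{Dku} following Astey~\cite{A}. Relative characteristic classes are due to Kervaire~\cite{K}, and extracting secondary information from Steenrod squares after an Euler class has vanished is in the spirit of Massey~\cite{Ma}. The endomorphism $\sigma$ is the usual integral lift of the total square on a polynomial ring; see Wood~\cite{W}. Lastly, the multipliers $xy(x+y)$ and $x^2+xy+y^2$ in~(\ref{dickson}) reduce to the mod~$2$ Dickson invariants in two variables. Dickson invariants appear in the Brown--Peterson theory of elementary abelian groups in work of Strickland~\cite{S} and Davis~\cite{DBP}. What this note adds is the combination of these ingredients in Proposition~\ref{AB} and Section~\ref{proofdiv}.

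\end{document}
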